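\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LS}{\mathcal{L}^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2 }}

\begin{document}
\title{\bf Optimal Data for Nonlocal Heat Equations\\ with Measurable Kernels\\ in Arbitrary Non-Expanding Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

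\begin{abstract}
Bonforte, Sire and V\'azquez proved that the nonnegative solutions of the fractional heat equation in the whole space correspond bijectively to an explicit class of initial measures. We establish such a correspondence for every symmetric kernel that is comparable to the fractional one and merely measurable in space and time, and in every open set of space-time whose slices do not grow. The data are an initial measure, the exterior values, and a measure on the accessible part of the boundary. No datum comes from infinity. The accessible points are characterized by a Wiener-type test that does not depend on the kernel. In sets whose slices grow, the correspondence can fail even for the fractional Laplacian.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

This paper identifies all nonnegative solutions of the nonlocal heat equation
\begin{equation}\label{eq}
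\partial_tu+L_tu=0,\qquad L_tu(x)={\rm p.v.}\int_{\ren}(u(x)-u(y))K(t,x,y)\rd y,
\end{equation}
with no regularity assumption on the kernel or on the domain. Let $N\ge1$, $0<s<1$ and $d=N+2s$. The kernel is measurable and satisfies, for some $\Lambda\ge1$ and all $t\in\RR$,
\begin{equation}\label{K}
\Lambda^{-1}|x-y|^{-d}\le K(t,x,y)=K(t,y,x)\le\Lambda|x-y|^{-d}.
\end{equation}
The model is the fractional heat equation (FHE), where $L_t=(-\Delta)^s$. The domain is an open set $\OO\subset\RR\times\ren$ that is \emph{non-expanding}: its slices $\Omega_t=\{x:(t,x)\in\OO\}$ satisfy $\Omega_{t'}\subset\Omega_t$ for $t<t'$. We fix $T\in(0,\infty]$ such that $\Omega_t\ne\emptyset$ for $t<T$, and pose the equation in $\OO_T=\OO\cap\{0<t<T\}$. Thus $\OO_T$ is the region $\{0<t<\ell(x)\}$ under the graph of an arbitrary lower semicontinuous function. All cylinders $(0,T)\times\Omega$ are included. The open set $\Omega$ may be unbounded or disconnected, and its boundary may have positive measure.

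To describe the data, let $\Phi(x)=(1+|x|)^{-d}$, let $p(t,x;\tau,y)$ be the Dirichlet heat kernel of $\OO$, and put
\begin{equation}\label{wA}
w(\tau,y)=\int_\tau^\infty\!\!\int_{\ren}e^{\tau-t}p(t,x;\tau,y)\rd x\rd t,\qquad
A(\tau,z)=1+\int_{\ren}\frac{w(\tau,y)}{|y-z|^{d}}\rd y .
\end{equation}
A point $Z\in\partial\OO$ is \emph{accessible} if $A(Z)=\infty$, and $\Sigma$ denotes the set of these points. Consider a Radon measure $\mu\ge0$ on $\Omega_0$, a measurable function $g\ge0$ on $((0,T)\times\ren)\setminus\OO$, and a Borel measure $\lambda\ge0$ on $\Sigma\cap\{0\le t<T\}$. We call $(\mu,g,\lambda)$ \emph{admissible} if, with $0\cdot\infty=0$,
\begin{equation}\label{adm}
\int_{\Omega_0}w(0,\cdot)\,\Phi\rd\mu+\int_0^b\!\!\int_{\Omega_t^c}g\,A\,\Phi\rd z\rd t+\int_{\{t\le b\}}\Phi\rd\lambda<\infty\qquad\mbox{for all }0<b<T.
\end{equation}
Our main result is that nonnegative weak solutions and admissible triples are in one-to-one correspondence. The solution equals $g$ outside $\OO$, and in $\OO_T$ it is
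\begin{equation}\label{rep}
u(t,x)=\int_{\Omega_0}p(t,x;0,y)\rd\mu(y)+\int_0^t\!\!\int_{\Omega_\tau}p(t,x;\tau,y)F_g(\tau,y)\rd y\rd\tau+\int_\Sigma H(t,x;Z)\rd\lambda(Z),
\end{equation}
where
\[
F_g(\tau,y)=\int_{\Omega_\tau^c}K(\tau,y,z)g(\tau,z)\rd z,\qquad H(\,\cdot\,;Z)=\lim_{\OO\ni Y\to Z}\frac{p(\,\cdot\,;Y)}{w(Y)} .
\]

The set $\Sigma$ turns out to be the same for all kernels \eqref{K}. For a bounded open set $D$, let $e_D$ be the variational solution of $(-\Delta)^se_D=1$ in $D$ with $e_D=0$ outside. We prove that $Z=(\tau,z)\in\partial\OO$ is accessible if and only if
\begin{equation}\label{wiener}
\int_0^1\frac{\TT_r(Z)}{r^{N+2s}}\,\frac{{\rm d}r}{r}=\infty,\qquad\mbox{where}\quad
\TT_r(Z)=\int_0^\infty\big|\{e_{\Omega_{\tau+\sigma}\cap B_r(z)}>\sigma\}\big|\rd\sigma .
\end{equation}
In a cylinder, $\TT_r(Z)$ is the torsional rigidity $\int e_{\Omega\cap B_r(z)}$.

Results of this kind go back to Widder \cite{W} for the heat equation, and to Aronson \cite{Ar} for measurable coefficients. For second order equations in rough cylinders the lateral data live on an abstract Martin boundary, see Murata \cite{Mu}. The Euclidean boundary cannot be used there, since a point on a slit already carries two independent solutions.

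For the FHE in the whole space, Barrios, Peral, Soria and Valdinoci \cite{BPSV} proved a representation theorem. Bonforte, Sire and V\'azquez \cite{BSV} then obtained the bijection between nonnegative very weak solutions and measures with $\int\Phi\rd\mu<\infty$. Their theorem is the case $\OO=\RR\times\ren$, $L_t=(-\Delta)^s$ of ours, in which $w\equiv1$ and $g,\lambda$ are absent. Still in the whole space, Gonz\'alvez, Quir\'os, Soria and Vondra\v cek \cite{GQSV} extended it to a class of L\'evy operators. Liao and Weidner \cite{LW} proved the weighted $L^1$ estimate and a Harnack inequality without waiting time for global solutions with kernels \eqref{K}.

In domains, Chan, G\'omez-Castro and V\'azquez \cite{CGV} treated singular lateral data in smooth bounded cylinders. The closest precedent known to us is the work of Armstrong, Bogdan and Rutkowski \cite{ABR}, who represent all nonnegative solutions of the FHE in bounded Lipschitz cylinders. Both papers use the elliptic Green function and spectral theory, which are not available when the kernel or the slices depend on time. The distinction between accessible and inaccessible points is due to Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}, who developed the elliptic theory of $(-\Delta)^s$ in arbitrary open sets; see \cite{JK,CC} for other stationary operators. The independence of \eqref{wiener} from $K$ is analogous to the theorem of Littman, Stampacchia and Weinberger \cite{LSW} on regular boundary points.

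\medskip
\noindent{\sc Organization.} Section \ref{sec.prel} contains the definitions and states the boundary estimates on which the theory rests. The correspondence is then proved in three parts.
\begin{itemize}
\item Existence, Thm.~\ref{thm.ex}. For every admissible triple, \eqref{rep} gives a weak solution with initial trace $\mu$.
\item Traces, Thm.~\ref{thm.tr}. Every nonnegative weak solution is given by \eqref{rep} for some admissible triple.
\item Uniqueness, Thm.~\ref{thm.un}. Solution and triple determine each other.
\end{itemize}
The boundary estimates are proved in Sections \ref{sec.loc} and \ref{sec.har}, which do not depend on Sections \ref{sec.ex}--\ref{sec.un}. The test \eqref{wiener} is Theorem \ref{thm.wi}. Theorem \ref{thm.cex} shows that the monotonicity of the slices can be neither dropped nor reversed.

\medskip
\noindent{\sc Notations.} Points of space-time are written $X=(t,x)$, $Y=(\tau,y)$, $Z=(\tau,z)$. We put $\|X\|=\max\{|x|,|t|^{1/2s}\}$ and $Q_r(X_0)=\{\|X-X_0\|<r\}$. Balls and cylinders without a centre are centred at the origin. We write $\Phi_r(x)=(r+|x|)^{-d}$ and $L^1_\Phi=L^1(\ren,\Phi\rd x)$. A constant is \emph{universal} if it depends only on $N,s,\Lambda$. The sign $\asymp$ denotes two-sided bounds with positive constants.

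\section{Definitions and basic tools}\label{sec.prel}

Let $[\phi]=\|(-\Delta)^{s/2}\phi\|_2$, and let $V(D)$ be the closure of $C_c^\infty(D)$ in $H^s(\ren)$. The form
\[
\EE_t(u,\phi)=\frac12\iint(u(x)-u(y))(\phi(x)-\phi(y))K(t,x,y)\rd x\rd y
\]
satisfies $\EE_t(\phi,\phi)\asymp[\phi]^2$. Expanding the integrands gives
\begin{equation}\label{alg}
\EE_t(h,h\eta^2)=\EE_t(h\eta,h\eta)-\frac12\iint h(x)h(y)(\eta(x)-\eta(y))^2K\rd x\rd y .
\end{equation}
For $h>0$ and $\eta=\phi/h$ this yields Picone's inequality $\EE_t(h,\phi^2/h)\le\EE_t(\phi,\phi)$.

\begin{defn}\label{def}
A \emph{weak solution} of $\partial_tu+L_tu=f$ in an open cylinder $I\times D$ is a function $u\in L^1_{loc}(I;L^1_\Phi)\cap L^2_{loc}(I;H^s_{loc}(D))\cap C(I;L^2_{loc}(D))$ such that
\[
\int_I\Big(-\int u\,\partial_t\phi\rd x+\EE_t(u,\phi)\Big)\rd t=\int f\phi\rd X\qquad\mbox{for all }\phi\in C_c^\infty(I\times D).
\]
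Supersolutions are defined by the inequality $\ge$ for $\phi\ge0$. A weak solution in an open set is one in every cylinder contained in it. A solution in $\OO_T$ has \emph{initial trace} $\mu$ if $\int u(t)\phi\rd x\to\int\phi\rd\mu$ as $t\to0^+$, for all $\phi\in C_c(\Omega_0)$.
\end{defn}
Unless $f$ is mentioned it is zero. A nonnegative solution is nonnegative outside the domain as well.

\medskip
\noindent$\bullet$ {\bf Known interior results.} We use four facts about the kernels \eqref{K}. By time reversal they also apply to the adjoint operator $\LS=-\partial_t+L_t$.
\begin{itemize}
\item[(I1)] If $u$ is a weak solution in $I\times D$ and $I'\times D'\Subset I\times D$, then
\[
\|u\|_{L^\infty(I'\times D')}+\|u\|_{L^2(I';H^s(D'))}\le C\|u\|_{L^1(I;L^1_\Phi)} .
\]
This is the local boundedness theorem with $L^1$ tail of \cite{KW1}, combined with the usual interpolation and Caccioppoli's inequality; see also \cite[Section 3]{LW}.
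\item[(I2)] Globally bounded weak solutions are locally H\"older continuous, with uniform estimates \cite{FK,KW1}.
\item[(I3)] If $u\ge0$ is a supersolution in $Q_{4r}(X_0)$, its mean over $(t_0-2r^{2s},t_0-r^{2s})\times B_r(x_0)$ is at most $C$ times its infimum over $(t_0,t_0+r^{2s})\times B_r(x_0)$, see \cite{FK,KW1}.
\item[(I4)] The Cauchy problem in $L^2(\ren)$ is solved by a kernel bounded by $C(t-\tau)\Phi_{(t-\tau)^{1/2s}}(x-y)$, see \cite{KW2} and \cite[Appendix A]{LW}.
\end{itemize}
By (I1), \emph{the weak solutions in $I\times D$ that belong to $L^1(I;L^1_\Phi)$ form a closed subspace}. Mollifying in $(t,x)$, we deduce that the very weak solutions of the FHE considered in \cite{BSV} are weak solutions in the sense above.

\medskip
\noindent$\bullet$ {\bf The Dirichlet heat kernel.} An \emph{elementary set} is a finite union of cylinders $(-\infty,t_i)\times D_i$, with $t_i\in\RR$ and $D_i$ bounded and open. In such a set the equation and its adjoint, with a bounded zero order term if desired, are solved in the spaces $V(\Omega_t)$ by Lions' theorem, one time interval after another. In the forward direction one discards at time $t_i$ the part of the solution outside the new slice. In the backward direction nothing is discarded. Hence the adjoint solution with a locally bounded right-hand side belongs to $C(\RR;L^2)\cap L^2_{loc}(\RR;H^s)$, and it vanishes for large $t$. Testing with the positive part of a difference gives the comparison principle: a solution with nonnegative data is nonnegative, increases with the set, and lies below any nonnegative supersolution with larger data defined in a neighbourhood of the set.

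We exhaust $\OO$ by an increasing sequence of elementary sets whose closures lie in $\OO$. \emph{All solution operators of $\OO$ are defined as increasing limits along this sequence}, and extended to signed data by linearity. By comparison, (I2) and (I4), we obtain a kernel $p(X;Y)$ that is continuous on $\{X,Y\in\OO,\ t>\tau\}$ and zero elsewhere. It satisfies the Chapman--Kolmogorov identity and the bound (I4), and its integrals in $x$ and in $y$ are at most $1$. In a cylinder it is the usual Dirichlet heat kernel. From (I4),
\begin{equation}\label{pPhi}
\int p(X;Y)\Phi(x)\rd x\le C_b\Phi(y),\qquad\int p(X;Y)\Phi(y)\rd y\le C_b\Phi(x)\qquad\mbox{if }t-\tau\le b .
\end{equation}
For the kernel $p_D$ of a cylinder with base $D$ we also have
\begin{equation}\label{content}
\iint p_D(t,x;\tau,y)\rd x\rd y\ge\tfrac12\|\phi\|_2^2-C(t-\tau)[\phi]^2\qquad\mbox{if }\phi\in V(D),\ 0\le\phi\le1 .
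\end{equation}
Indeed, the solution $z$ with $z(\tau)=\phi$ satisfies $\frac{\rm d}{{\rm d}t}\|z-\phi\|_2^2=-2\EE_t(z,z-\phi)\le C[\phi]^2$, and the left-hand side is at least $\int z(t)\ge\|z(t)\|_2^2$.

\medskip
\noindent$\bullet$ {\bf Test functions and weights.} Put
\[
Gf(X)=\int p(X;Y)f(Y)\rd Y,\quad G^*f(Y)=\int p(X;Y)f(X)\rd X,\quad Rf(Y)=\int e^{\tau-t}p(X;Y)f(X)\rd X .
\]
If $f\in L^1_tL^\infty_x$ has compact support, (I1) shows that $Gf$ is a weak solution in $\OO$ with right-hand side $f$. Our test functions form the space $\DD=R(L^\infty)$. A function $v=Rh\in\DD$ is bounded, continuous in $\OO$ and zero outside, and it solves $\LS v=h-v$ in $\OO$. By the resolvent identity, $\DD$ does not change if $e^{\tau-t}$ is replaced by $e^{\kappa(\tau-t)}$ with $\kappa>0$, so it is compatible with the scaling $(t,x)\mapsto(r^{2s}t,rx)$. If $f$ is bounded and vanishes outside a bounded time interval, then $G^*f=R[f+G^*f]\in\DD$ and $\LS G^*f=f$.

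The weight in \eqref{wA} is $w=R1$. Thus $0\le w\le1$, $\LS w=1-w$ and $|Rh|\le\|h\|_\infty w$. Moreover $w>0$ in $\OO$. Otherwise, by (I3), $w$ would vanish in a small cylinder in $\OO$, where the equation would give $1=L_tw\le0$. We set
\[
A_r(t,x)=1+\int\Phi_r(x-y)w(t,y)\rd y,\qquad\Gamma=\{A=\infty\}=\OO\cup\Sigma ,
\]
and note that $A_r\le1+Cr^{-2s}$ and that $A_r\uparrow A$ as $r\downarrow0$.

\medskip
\noindent$\bullet$ {\bf Splitting of the kernel.} For $r>0$ let $k_r=\min\{K,(2\Lambda)^{-1}r^{-d}\}$, so that $k_r\asymp\Phi_r(x-y)$. We also write $k_r$ for the integral operator in space with this kernel. Then $L_t+k_r=L_t^r+q_r$, where $L^r_t$ has kernel $K-k_r$ and $q_r=\int k_r\rd y\asymp r^{-2s}$. The kernel $K-k_r$ is at least $K/2$ for $|x-y|\le r$, and it vanishes for $|x-y|\ge\ell_0r$, where $\ell_0=(2\Lambda^2)^{1/d}$.

Let $S_rh$ be the solution of $-\partial_tv+L^r_tv+q_rv=h$ in $\OO$ with zero exterior values, and put $w_r=S_r1\le Cr^{2s}$. The operator $S_r$ is positive and commutes with increasing limits. Its values after a given time depend only on the values of $h$ after that time. For $v\in\DD$ and $h\in L^\infty$,
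\begin{equation}\label{split}
v=S_r[\LS v+k_rv],
\end{equation}
\begin{equation}\label{split2}
S_rh=R[h+S_rh-k_rS_rh],\qquad\mbox{and}\quad S_rh=G^*[h-k_rS_rh]\quad\mbox{if $h=0$ for large $t$.}
\end{equation}
In an elementary set these identities express the uniqueness of solutions. In general, take $h\ge0$ and $v=Rh$, move the negative terms to the other side, and use monotone convergence. In particular $S_rh\in\DD$.

\begin{thm}[Boundary estimates]\label{thm.bd}
Let $X_0\in\RR\times\ren$, $r>0$ and $W(X)=1+\|X-X_0\|/r$.

\noindent{\rm(a)} For every $m\ge0$ we have $S_r[W^m]\le C_mw_r$ in $Q_r(X_0)$, with $C_m=C_m(N,s,\Lambda)$. There is a universal $M\ge1$ such that $S_r\one_{Q_{Mr}(X_0)}\ge w_r/2$ in $Q_r(X_0)$.

\noindent{\rm(b)} The function $A_r$ is continuous and $A_r\le CA_r(X_0)W^d$ everywhere. If $r\le1$, then $w\asymp A_r(X_0)\,w_r$ in $Q_r(X_0)$. The constants are universal.

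\noindent{\rm(c)} For every $v\in\DD$ the quotient $v/w$ extends continuously from $\OO$ to $\Gamma$.
\end{thm}

\section{Existence for admissible data. The boundary kernel}\label{sec.ex}

\begin{lem}\label{lem.G}
If $|f|\le\Phi\,\one_{\{-2<t<b\}}$, then
\begin{equation}\label{G1}
|G^*f|\le C_b\,\Phi\,w\qquad\mbox{for }t>-2 .
\end{equation}
For every $X_0$ and $r\le1$ we have, in $Q_r(X_0)$,
\begin{equation}\label{G2}
G^*\one_{Q_{Mr}(X_0)}\ge\frac{c\,w}{A_r(X_0)},\qquad G^*\one_{\{|t-t_0|<r^{2s}\}}\le\frac{C\,w}{A_r(X_0)} .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{pPhi}, $\psi=G^*f$ satisfies $|\psi|\le C_b\Phi$ for $t>-2$. Since $\Phi*\Phi\le C\Phi$, the same holds for $f+k_1\psi$. As $\Phi(x)\le\Phi(x_0)(1+|x-x_0|)^d$, estimate \eqref{G1} follows from \eqref{split} and Theorem \ref{thm.bd}(a),(b) with $r=1$.

By \eqref{split}, $G^*\one_{Q_{Mr}(X_0)}\ge S_r\one_{Q_{Mr}(X_0)}\ge w_r/2$ in $Q_r(X_0)$. The function $\psi=G^*\one_{\{|t-t_0|<r^{2s}\}}$ is at most $2r^{2s}$, so $k_r\psi\le C$ and \eqref{split} gives $\psi\le Cw_r$. Now \eqref{G2} follows from Theorem \ref{thm.bd}(b).
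\end{proof}

Let $b<b'$ and $\rho\in\RR$. We use the first inequality in \eqref{G2} at $X_0=Y$, with a fixed $r$ such that $Mr\le1$ and $(Mr)^{2s}<b'-b$. This gives
\begin{equation}\label{G3}
\Phi(y)w(Y)\le C_{b'-b}\,G^*\big[\Phi\one_{\{t<b',\ |x|>\rho\}}\big](Y)\qquad\mbox{if }\tau\le b,\ |y|>\rho+1 .
\end{equation}

For $Y\in\OO$ put $H(X;Y)=p(X;Y)/w(Y)$.

\begin{prop}[The boundary kernel]\label{prop.H}
Let $Z=(\tau,z)\in\Gamma$. For $t>\tau$ the limit $H(X;Z)=\lim_{\OO\ni Y\to Z}H(X;Y)$ exists. Put $H(X;Z)=0$ for $t\le\tau$. Then $Z\mapsto H(\cdot\,;Z)$ is continuous from $\Gamma$ into $L^1((-\infty,b);L^1_\Phi)$ for every finite $b$, and
\begin{equation}\label{Hnorm}
\int_0^{b'}\!\!\int H(X;Z)\Phi(x)\rd X\asymp\Phi(z)\qquad\mbox{for }0\le\tau\le b<b',
\end{equation}
with constants depending on $b,b'$. Finally, $H(\cdot\,;Z)$ is a weak solution in $\OO\setminus\{Z\}$.
\end{prop}

\begin{proof}
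Let $t\ge\tau+3\ep$ and $f_X(X')=\ep^{-1}p(X;X')\one_{\{\tau+\ep<t'<\tau+2\ep\}}$. Then $f_X\le C_\ep$, and by Chapman--Kolmogorov $p(X;Y)=G^*f_X(Y)$ for $Y$ near $Z$. So $H(X;Y)\le C_\ep$, and the limit exists by Theorem \ref{thm.bd}(c). Dominated convergence gives convergence in $L^1((\tau+3\ep,b);L^1_\Phi)$. Near time $\tau$ we use \eqref{G2}:
\[
\int_{\{t<\tau+r^{2s}\}}H(X;Y)\rd X\le\frac C{A_r(Z)}\qquad\mbox{for }Y\in\OO\cap Q_r(Z).
\]
The bound tends to $0$ with $r$, because $Z\in\Gamma$. Hence the convergence holds in $L^1((-\infty,b);L^1_\Phi)$. As $\OO$ is dense in $\Gamma$, continuity on $\Gamma$ follows. For $f$ as in \eqref{G1} we obtain
\begin{equation}\label{dual}
\int H(X;Z)f(X)\rd X=\frac{G^*f}{w}(Z),\qquad Z\in\Gamma .
\end{equation}
So \eqref{G1}, and \eqref{G3} with $\rho=-2$, give \eqref{Hnorm}.

Choose bounded functions $\sigma_n\ge0$ with compact support in $\OO\cap Q_{1/n}(Z)$ and $\int w\sigma_n=1$. Then $G\sigma_n=\int H(\cdot\,;Y)w\sigma_n\rd Y\to H(\cdot\,;Z)$, and the last assertion follows from (I1).
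\end{proof}

Let $\MM$ be the set of measures $\nu\ge0$ on $\Gamma\cap\{0\le t<T\}$ with $\int_{\{t\le b\}}\Phi\rd\nu<\infty$ for all $b<T$. For $\nu\in\MM$, the integral $H\nu=\int H(\cdot\,;Z)\rd\nu(Z)$ converges in $L^1((-\infty,b);L^1_\Phi)$ for every $b<T$, by \eqref{Hnorm}. By (I1), $H\nu$ is a weak solution in every cylinder of $\OO\cap\{t<T\}$ that $\nu$ does not charge. To a triple of data we associate the measure
\begin{equation}\label{nu}
\nu=\delta_0\otimes\big(w(0,\cdot)\mu\big)+wF_g\one_{\OO_T}\rd X+\lambda .
\end{equation}
With $g$ extended by zero, formula \eqref{rep} reads $u=g+H\nu$.

\emph{The triple is admissible if and only if $\nu\in\MM$.} By Fubini's theorem this amounts to
\[
\int\Phi(y)w(t,y)|y-z|^{-d}\rd y\asymp\Phi(z)A(t,z)\qquad\mbox{for }0\le t\le b<T,
\]
with constants independent of $(t,z)$. On $\{|y-z|<1\}$ we have $\Phi(y)\asymp\Phi(z)$, and the remaining region contributes at most $C\Phi(z)$ to either side. It remains to note that both sides are at least $c\,\Phi(z)$. For the left-hand side this holds because $|y-z|^{-d}\ge\Phi(y)\Phi(z)$, and $w\ge c$ on $[0,b]\times B$ for some ball $B$.

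\begin{thm}[Existence]\label{thm.ex}
If $(\mu,g,\lambda)$ is admissible, then $u=g+H\nu$ is a nonnegative weak solution of \eqref{eq} in $\OO_T$. It equals $g$ outside $\OO$ and has initial trace $\mu$.
\end{thm}

\begin{proof}
We check the equation first and the initial datum next.

\step1{The equation.} Since $A\ge1$, we have $g\in L^1((0,b);L^1_\Phi)$ for $b<T$. Let $I\times D\Subset\OO\cap\{t<T\}$, where $I$ may contain $0$. The function $f=F_g\one_{I\times D}$ belongs to $L^1_tL^\infty_x$, and $\EE_t(g,\phi)=-\int F_g\phi$ for $\phi\in C_c^\infty(D)$. So $g+Gf$ is a weak solution in $I\times D$. The part of $\nu$ outside $I\times D$ also produces a weak solution there. If $0\notin I$, these two functions add up to $u$.

\step2{The initial trace.} If $0\in I$, Step 1 shows that $u-\int_Dp(\cdot\,;0,y)\rd\mu(y)$ belongs to $C(I;L^2_{loc}(D))$. It vanishes for $t<0$, so its trace in $D$ is zero. Any compact subset of $\Omega_0$ lies in such a $D$. By dominated convergence, it remains to see that $p(t,\cdot\,;0,y)\rightharpoonup\delta_y$ for $y\in\Omega_0$. By (I4), the mass outside any neighbourhood of $y$ tends to $0$. By \eqref{wA} and Chapman--Kolmogorov, $\int p(t,x;0,y)w(t,x)\rd x\to w(0,y)$. Since $w$ is continuous and positive at $(0,y)$, the total mass tends to $1$.
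\end{proof}

\section{Initial and lateral traces}

\begin{thm}[Existence of traces]\label{thm.tr}
Every nonnegative weak solution $u$ of \eqref{eq} in $\OO_T$ has the form $u=g+H\nu$, with $\nu$ given by \eqref{nu} for an admissible triple $(\mu,g,\lambda)$.
\end{thm}

\begin{proof}
Put $g=u\one_{\OO^c}$. Below, $0<b<b'<T$ and the constants need not be universal.

\step1{Integrability down to $t=0$.} Take a ball $B$ with $2B\Subset\Omega_{b'}$, and let $\theta(t)=\int_{(2B)^c}u(t)\Phi$. In $(0,b')\times\frac32B$ the function $u\one_{2B}$ is a supersolution with right-hand side $c\,\theta(t)$. By comparison and \eqref{content}, for small $b$,
\[
\infty>\int_Bu(b)\rd x\ge c\int_0^b\theta(\tau)\iint p_B(b,x;\tau,y)\rd x\rd y\rd\tau\ge c\int_0^b\theta(\tau)\rd\tau .
\]
Using two balls with disjoint doubles, and Definition \ref{def} for later times, we get $u\in L^1((0,b);L^1_\Phi)$ for all $b<T$.

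\step2{Approximation by potentials.} Let $E_n$ be an exhaustion of $\OO_T$ by compact sets. By (I1), $u$ is bounded on $E_n$. Let $u_n$ be the solution in $\OO$ of
\[
\partial_tu_n+L_tu_n+n\one_{E_n}u_n=n\one_{E_n}u
\]
with zero initial and exterior data. Comparison in the elementary sets gives $0\le u_n\le u$ for $t<T$. Hence $u_n=G\sigma_n=H\nu_n$, where $\sigma_n=n\one_{E_n}(u-u_n)\ge0$ and $\nu_n=w\sigma_n\rd X$. By \eqref{G3},
\begin{equation}\label{tight}
\int_{\{\tau\le b,\ |y|>\rho+1\}}\Phi\rd\nu_n\le C\int_0^{b'}\!\!\int_{\{|x|>\rho\}}u\,\Phi\rd x\rd t\qquad\mbox{for all }\rho\in\RR .
\end{equation}
Thus the measures $\Phi\nu_n$ are bounded and tight on $\{\tau\le b\}$. In particular $n(u-u_n)$ is eventually bounded in $L^1$ on each compact subset of $\OO_T$. By domination, $u_n\to u-g$ in $L^1((0,b);L^1_\Phi)$. Along a subsequence, $\nu_n$ converges vaguely in $\{t<T\}$ to a measure $\nu$ supported in $\overline\OO\cap\{t\ge0\}$.

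\step3{Inaccessible points carry no mass.} The function $A=\sup_rA_r$ is lower semicontinuous. So $(\partial\OO\setminus\Sigma)\cap\{t<T\}$ is a countable union of compact sets on which $A$ is bounded. Let $E$ be one of them, with $A\le j$ on $E$, and put $E^r=\bigcup_{Z\in E}Q_r(Z)$. By \eqref{G2}, $w\le Cj\,G^*\one_{E^{Mr}}$ in $E^r$, with $C$ independent of $r$. For small $r$ this gives
\[
\nu(E)\le\liminf_n\nu_n(E^r)\le Cj\liminf_n\int_{E^{Mr}}u_n\rd X\le Cj\int_{E^{Mr}\cap\OO_T}u\rd X .
\]
The sets $E^{Mr}\cap\OO_T$ decrease to the empty set as $r\to0$. By Step 1, $\nu(E)=0$. Therefore $\nu\in\MM$.

\step4{The limit.} Let $f\in C_c((0,b)\times\ren)$. The function $G^*f/w$ is continuous on $\Gamma$, a set that carries $\nu$ and every $\nu_n$. It is bounded by $C\Phi$ for $t\ge0$ and vanishes for $t>b$. By \eqref{tight} and the portmanteau theorem, we may pass to the limit in $\int u_nf\rd X=\int(G^*f/w)\rd\nu_n$. By \eqref{dual}, the result is $u-g=H\nu$.

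\step5{The interior part of $\nu$.} Let $I\times D\Subset\OO_T$, and let $k$ be a bound for $u$ there. We test the inequality $\partial_tu_n+L_tu_n\ge0$ with $(k-u_n)_+\eta^2$, where $\eta\in C_c^\infty(I\times D)$. Since $0\le(k-u_n)_+\le k$ everywhere, \eqref{alg} shows that $u_n$ is bounded in $L^2_{loc}(I;H^s_{loc}(D))$. So for $\phi\in C_c^\infty(I\times D)$,
\[
\int\sigma_n\phi\rd X\to\int_I\Big(-\int u\,\partial_t\phi\rd x+\EE_t(u-g,\phi)\Big)\rd t=\int F_g\phi\rd X .
\]
Hence $\nu=wF_g\rd X$ in $\OO_T$. The restrictions of $\nu$ to $\{0\}\times\Omega_0$ and to $\Sigma$ define $\mu$ and $\lambda$ through \eqref{nu}. The triple is admissible because $\nu\in\MM$.
\end{proof}

\section{Uniqueness. Equivalence of data and solutions}\label{sec.un}

\begin{thm}[Uniqueness]\label{thm.un}
The map $\nu\mapsto H\nu$ is injective on $\MM$. Consequently, \eqref{rep} is a bijection from the admissible triples onto the nonnegative weak solutions of \eqref{eq} in $\OO_T$.
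\end{thm}

\begin{proof}
We give an inversion formula. Let $b<T$, $\zeta\in C_c^\infty((-\infty,b)\times\ren)$ and $r\le1$. By \eqref{split}, $w=S_rh_r$ with $h_r=1-w+k_rw$, and $0\le h_r\le CA_r$. Put $\psi_r=S_r[\zeta h_r]$. Fix $X_0\in\OO$ and let $W$ be as in Theorem \ref{thm.bd}. Since $\zeta$ has compact support,
\[
|\zeta(X)-\zeta(X_0)|\le C_\zeta\big(|x-x_0|+|t-t_0|\big)\big(\Phi(x)+\Phi(x_0)\big)\le C_\zeta(r+r^{2s})\Phi(x_0)W(X)^{d+2}.
\]
By Theorem \ref{thm.bd}(a),(b), in $Q_r(X_0)$ we have
\[
|\psi_r-\zeta(X_0)w|\le C_\zeta(r+r^{2s})\Phi(x_0)A_r(X_0)\,S_r[W^{2d+2}]\le C_\zeta(r+r^{2s})\Phi(x_0)\,w .
\]
Evaluating at $X_0$ gives $|\psi_r/w-\zeta|\le C_\zeta(r+r^{2s})\Phi$ in $\OO$, and by continuity on $\Gamma$.

Let $f_r=(\zeta h_r-k_r\psi_r)\one_{\{t>-2\}}$. Then $|f_r|\le C_{r,\zeta}\Phi\one_{\{-2<t<b\}}$, and by \eqref{split2}, $\psi_r=G^*f_r$ for $t>-2$. From \eqref{dual} we conclude that
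\[
\int\zeta\rd\nu=\lim_{r\to0}\int\frac{\psi_r}w\rd\nu=\lim_{r\to0}\int_{\OO_T}(H\nu)\,f_r\rd X .
\]
So $H\nu$ determines $\nu$. A solution therefore determines $\mu$ and $\lambda$, as well as its exterior values $g$. Theorems \ref{thm.ex} and \ref{thm.tr} give the rest.
\end{proof}

\section{The localization estimate}\label{sec.loc}

We now turn to Theorem \ref{thm.bd}. Part (a) is obtained by showing that a solution with a sufficiently strong sink cannot be positive in a given cylinder.

\begin{lem}\label{lem.loc}
Let $\OO$ be elementary, and let $S_r'$ be the operator $S_r$ of the set $\OO\cap(\RR\times B_{3r}(x_0))$. Then $S_r[W^m]\le C_mS_r'1$ in $Q_r(X_0)$.
\end{lem}

\begin{proof}
By scaling, $r=1$ and $X_0=0$. Let $v_1=S_1[W^m]$ and $v_2=v_1-aS_1'1$. We must show that $v_2\le0$ in $Q_1$ when $a$ is large.

Suppose that $-\partial_tv+L^1_tv+q_1v=f$. Put $h=v_+$ and $J(t)=\|h\eta\|_2^2$, where $\eta(t,x)\ge0$ is bounded and Lipschitz. The form of $L_t^1+q_1$ dominates $c\|\cdot\|_{H^s}^2$. Testing with $h\eta^2$ and using \eqref{alg} for $K-k_1$, we get for a.e.\ $t$
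\begin{equation}\label{cacc}
-\tfrac12J'+c\|h\eta\|_{H^s}^2\le\int fh\eta^2+\int h^2\eta|\partial_t\eta|+\frac12\iint h(x)h(y)(\eta(x)-\eta(y))^2(K-k_1).
\end{equation}
Here $J$ is locally absolutely continuous and vanishes for large $t$. The inequality applies to $v_1$ with $f=W^m$. It applies to $v_2$ with $f=W^m-a$, provided that $\eta$ vanishes for $|x|\ge2$.

\step1{A bound independent of $a$.} Take $v=v_1$ and $\eta=e^{-\gamma(|t|+|x|)}$. Since $K-k_1$ has range $\ell_0$, the last two terms in \eqref{cacc} are at most $C\gamma J$. For a small universal $\gamma$ we get $-J'\le C\int W^{2m}\eta^2\rd x$, so $J\le C_m$. From now on $h=(v_2)_+\le v_1$. We have proved that
\[
\|h(t)\|_{L^2(B_{\ell_0+2})}\le E\qquad\mbox{for }|t|\le2,\qquad E=E(m,N,s,\Lambda).
\]

\step2{Decay at every point.} Fix $X_1\in Q_1$. In this step balls and cylinders are centred at $x_1$ and $X_1$. Put $\rho_k=4^{-k}$ and
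\[
E_k^2=\sup_{|t-t_1|<\rho_k^{2s}}\rho_k^{-N}\int_{B_{\rho_k}}h(t)^2\rd x .
\]
We claim that $E_k\le E\rho_k^2$ for all $k$. This holds for $k=0$. Assume it up to $k$, write $\rho=\rho_k$, and let $\eta$ be a standard cutoff between $Q_{\rho/4}$ and $Q_{\rho/2}$.

In \eqref{cacc}, the term with $\partial_t\eta$ and the integral over $B_\rho\times B_\rho$ are at most $C\rho^{N-2s}E_k^2$. For $(t,x)\in Q_{\rho/2}$, the induction hypothesis gives
\[
\int_{B_\rho^c}h(t,y)(K-k_1)\rd y\le CE+C\sum_{i<k}\rho_i^{-2s}E_i\le CE .
\]
So the rest of the double integral is at most $CE\int h\eta^2$.

Next we use Nash's inequality $\|\phi\|_2^2\le C\delta^{2s}[\phi]^2+C\delta^{-N}\|\phi\|_1^2$, with $\phi=h\eta$ and $\delta=\ep\rho$. Since $\|h\eta\|_1^2\le\int_{B_\rho}h\int h\eta^2\le CE\rho^d\int h\eta^2$, it gives
\[
(\ep\rho)^{-2s}J\le C[h\eta]^2+C\ep^{-d}E\int h\eta^2 .
\]
If $a\ge C_m+CE(1+\ep^{-d})$, the term $-a\int h\eta^2$ in \eqref{cacc} absorbs all other multiples of $\int h\eta^2$. We are left with
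\[
-J'+c(\ep\rho)^{-2s}J\le C\rho^{N-2s}E_k^2 .
\]
Hence $J\le C\ep^{2s}\rho^NE_k^2$ and $E_{k+1}\le C\ep^sE_k$. We fix a universal $\ep$ with $C\ep^s\le1/16$, and then fix $a$. This proves the claim. It follows that $h$ vanishes at all its Lebesgue points in $Q_1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.bd}(a).} Since $S'_r1\le w_r$, the first inequality holds for elementary sets, and then for $\OO$ by monotone convergence. The second follows from $1-\one_{Q_{Mr}(X_0)}\le W/M$. \qed

\section{Harnack inequalities and boundary limits}\label{sec.har}

The monotonicity of the slices enters in this section. It allows us to use $v(t')$ as a test function at all earlier times.

\subsection{Continuity in time}

Fix a smooth function $\eta$ with $\one_{B_1}\le\eta\le\one_{B_2}$.

\begin{lem}\label{lem.time}
Let $v\in\DD$ and $f=\LS v$ satisfy $\|f(t)\|_{L^2(B_8)}+\|v(t)\|_{L^2(B_8)}+\|v(t)\|_{L^1_\Phi}\le1$ for $|t|\le8$. Then $\eta v(t)\in V(\Omega_t)$ for a.e.\ $t\in(-1,1)$. With universal $C,\alpha>0$,
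\[
\int_{-1}^1[\eta v(t)]^2\rd t\le C,\qquad\|v(t)-v(t')\|_{L^2(B_1)}\le C|t-t'|^\alpha\quad\mbox{for }t,t'\in[-1,1].
\]
\end{lem}

\begin{proof}
Suppose first that $\OO$ is elementary. Let $\chi$ be a cutoff between $B_3$ and $B_4$. Testing with $v\chi^2$ and using \eqref{alg} gives $\int_{-8}^8[\chi v]^2\rd t\le C$. The same bound follows for $z=\eta v$. For $\phi\in V(\Omega_t)$ vanishing outside $B_2$,
\[
-\langle\partial_tz,\phi\rangle+\EE_t(z,\phi)=\int f\eta\phi+\frac12\iint(\eta(x)-\eta(y))\big(v(y)\phi(x)-v(x)\phi(y)\big)K .
\]
On $B_3\times B_3$ we write the last bracket as $(v(y)-v(x))\phi(x)+v(x)(\phi(x)-\phi(y))$, and elsewhere we use the $L^1_\Phi$ bound. The right-hand side is then at most $C(1+[\chi v])\|\phi\|_2+C[\phi]$.

For a.e.\ $t'\le7$ the function $\phi=z-z(t')$ is admissible at earlier times, and $\|\phi\|_2\le2$. Integrating over $(t,t')$, with $t\ge-1$, we find
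\begin{equation}\label{hole}
\|z(t)-z(t')\|_2^2+\int_t^{t'}[z]^2\le C(t'-t)[z(t')]^2+C(t'-t)^{1/2}.
\end{equation}
Fix $t\in[-1,1]$ and let $J(\sigma)=\int_t^{t+\sigma}[z]^2$. For $\sigma\le2$, averaging over $t'\in(t+\sigma,t+2\sigma)$ gives $J(\sigma)\le C(J(2\sigma)-J(\sigma))+C\sigma^{1/2}$. Therefore $J(\sigma)\le\frac C{C+1}J(2\sigma)+\sigma^{1/2}$. By iteration, $J(\sigma)\le C\sigma^{2\alpha}$ for $\sigma\le4$, with some $\alpha<1/4$. Now choose $t'\in(t+\sigma,t+2\sigma)$ with $\sigma[z(t')]^2\le C\sigma^{2\alpha}$. By \eqref{hole}, both $z(t)$ and $z(t+\sigma)$ are within $C\sigma^\alpha$ of $z(t')$ in $L^2$.

For general $\OO$, write $v=Rh$ and let $v_j$ be its elementary approximations. They are uniformly bounded, converge pointwise, and satisfy $\LS v_j=f+v-v_j$. By the case just proved they are equicontinuous in time with values in $L^2_{loc}$. So they converge in $L^2_{loc}$ and in $L^1_\Phi$, locally uniformly in time. The hypothesis thus holds for $v_j/2$ when $j$ is large. The conclusions pass to the limit by Fatou's lemma and weak compactness.
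\end{proof}

\subsection{A forward and backward Harnack inequality for the tails}

\begin{prop}\label{prop.har}
Let $v\in\DD$ be nonnegative in $Q_{r_0}(X_0)$, where $0<r_0\le\infty$. Let $\beta>0$ satisfy $\beta\ge\|\LS v\|_\infty+r_0^{-2s}\|v\|_\infty$, and put
\[
m_r(t,x)=\beta+\int\Phi_r(x-y)|v(t,y)|\rd y .
\]
Then $m_r(X)\le C(1+\|X-X_0\|/r)^d\,m_r(X_0)$ for all $X$ and all $r>0$, with a universal $C$.
\end{prop}

\begin{proof}
Let $X_0=0$ and $f=\LS v$.

\step1{Choice of a scale.} Put $U(\rho)=\sup_{|t|\le\rho^{2s}}m_\rho(t,0)$. If $\rho\ge\max\{r,|x|\}$, then $\Phi_r(x-y)\le(2\rho/r)^d\Phi_\rho(y)$. Hence
\begin{equation}\label{mU}
m_r(X)\le(2\rho/r)^dU(\rho)\qquad\mbox{for }\rho=\max\{r,\|X\|\}.
\end{equation}
It suffices to bound the finite number $U^*=\sup_{\rho\ge r}U(\rho)$ by $Cm_r(0)$. Choose $\rho_0\ge r$ with $U(\rho_0)>U^*/2$, and note that $m_{\rho_0}(0)\le m_r(0)$. We replace $v$ by $v(\rho_0^{2s}t,\rho_0x)/(\rho_0^{2s}U^*)$, $r_0$ by $r_0/\rho_0$, and $\beta$ by $\beta/U^*$. The hypotheses are preserved, and now
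\[
U(\rho)\le1\quad\mbox{for }\rho\ge1,\qquad m_1(t_1,0)>\tfrac12\quad\mbox{for some }|t_1|\le1 .
\]
We have to prove $m_1(0)\ge c$. We may assume $\beta\le\ep_0$, for a universal $\ep_0\le1/8$ to be chosen.

If $t_1\le0$, Duhamel's formula $v(t_1,y)=\int p(0,x;t_1,y)v(0,x)\rd x+G^*[f\one_{\{t<0\}}](t_1,y)$ for $t_1<0$ and \eqref{pPhi} give $m_1(t_1,0)\le Cm_1(0)$, as required. So let $t_1>0$.

\step2{The distant mass.} By \eqref{split}, \eqref{mU} and Theorem \ref{thm.bd}(a),
\begin{equation}\label{sup}
|v|\le CS_\rho m_\rho\le Cw_\rho\le C\rho^{2s}\qquad\mbox{in }Q_\rho,\quad\rho\ge1 .
\end{equation}
Thus Lemma \ref{lem.time} applies to $c\rho^{-2s}v(\rho^{2s}t,\rho x)$. It gives $\rho^{-d}\int_{B_\rho}|v(t)-v(t')|\le C\rho^{-2s\alpha}|t-t'|^\alpha$ for $t,t'\in[-1,1]$. Summing over dyadic radii,
\begin{equation}\label{tailH}
\int_{\{|y|\ge\rho\}}|v(t)-v(t')|\,\Phi\rd y\le C(1+\rho)^{-2s\alpha}|t-t'|^\alpha,\qquad\rho\ge0 .
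\end{equation}
Fix a universal $\rho\ge1$ for which the right-hand side is at most $1/16$. If $\int_{\{|y|\ge\rho\}}|v(t_1)|\Phi\ge1/8$, then $m_1(0)\ge1/16$ and we are done.

Otherwise $\int_{B_\rho}|v(t_1)|\Phi\ge1/4$. By \eqref{tailH} there is a universal $\delta\in(0,1)$ such that $\int_{B_\rho}|v(t)|\Phi\ge1/8$ on $[t_1-\delta,t_1]$. If $t_1\le\delta$ we are done again. If not, Lemma \ref{lem.time} and \eqref{sup} provide $t_2\in(t_1-\delta,t_1)$ such that
\[
\phi=\eta(\cdot/\rho)\,v(t_2)\in V(\Omega_{t_2}),\qquad\|\phi\|_2\ge c,\qquad\|\phi\|_{H^s}+\|\phi\|_\infty\le C .
\]

\step3{The nearby mass survives.} We have $1/4\le C\|v\|_\infty\le C\ep_0r_0^{2s}$. So $r_0\ge4\rho$ if $\ep_0$ is small. Put $D=\Omega_{t_2}\cap B_{3\rho}$ and $h=v_++\beta$. The cylinder $(0,t_2)\times D$ lies in $\OO$, and there
\[
\LS h=f+L_tv_-\ge-\beta-Cr_0^{-2s}\|v\|_\infty\ge-Ch .
\]
We test with $\psi^2/h$, where $\psi\in C_c^\infty(D)$. Picone's inequality gives
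\[
\int\psi^2\log h(0)\ge\int\psi^2\log h(t_2)-C\|\psi\|_{H^s}^2 .
\]
By density this holds for $\psi=\phi$. Since $\xi^2\log\xi\ge-1$ for $\xi>0$, the right-hand side is then at least $-C$. Jensen's inequality for the probability measure $\phi^2\rd x/\|\phi\|_2^2$ yields $\int\phi^2h(0)\ge c$. As $|\phi|\le C\one_{B_{2\rho}}$, we conclude that $m_1(0)\ge c$.
\end{proof}

\subsection{Boundary Harnack inequality. End of the proof of Theorem \ref{thm.bd}}

We claim that, under the assumptions of Proposition \ref{prop.har} and for $r\le cr_0$,
\begin{equation}\label{bhp}
\big(c\,m_r(X_0)-C\beta\big)w_r\le v\le C\,m_r(X_0)\,w_r\qquad\mbox{in }Q_r(X_0).
\end{equation}
The upper bound follows from $v\le CS_rm_r\le Cm_r(X_0)S_r[W^d]$.

For the lower bound, note that $k_rv_-\le C\beta$ in $Q_{r_0/2}(X_0)$, while $k_rv_-\le C\beta(r_0/r)^{2s}$ everywhere. Since $v=|v|-2v_-$, we get
\[
\LS v+k_rv\ge c\,m_r-C\beta W^{2s}.
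\]
If $X\in Q_{Mr}(X_0)$ and $r/r_0$ is small, then $v\ge0$ in $Q_{c'r_0}(X)$ for a universal $c'$. Proposition \ref{prop.har}, centred at $X$ and with $C\beta$ in place of $\beta$, gives $m_r(X)\ge c\,m_r(X_0)$. Now \eqref{split} and Theorem \ref{thm.bd}(a) prove \eqref{bhp}.

\medskip
\noindent{\bf Proof of Theorem \ref{thm.bd}(b).} Take $v=w$, $r_0=\infty$ and $\beta=1$, so that $m_r=A_r$. Continuity of $A_r$ follows from Lemma \ref{lem.time}, and the bound on $A_r$ is Proposition \ref{prop.har}. For $r\le1$, \eqref{split2} gives $w_r\le R[1+w_r]\le Cw$. Together with \eqref{bhp}, this proves $w\asymp A_r(X_0)w_r$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm.bd}(c).} Let $Z\in\Gamma$. Let $a_-$ and $a_+$ be the lower and upper limits at $Z$ of the bounded function $v/w$. For $\ep>0$, the function $\tilde v=v-(a_--\ep)w\in\DD$ is nonnegative in some $Q_{r_0}(Z)$. By \eqref{bhp} and part (b), for small $r$,
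\[
\sup_{\OO\cap Q_r(Z)}\frac{\tilde v}w\le C\inf_{\OO\cap Q_r(Z)}\frac{\tilde v}w+\frac{C\beta}{A_r(Z)} .
\]
Here $C$ is universal and $\beta$ does not depend on $r$. Since $A_r(Z)\to\infty$, letting $r\to0$ gives $a_+-a_-+\ep\le C\ep$. Hence $a_+=a_-$. \qed

\medskip
\noindent{\bf Historical note.} The splitting \eqref{split} is an analytic form of Meyer's decomposition \cite{Me}. Estimate \eqref{bhp} is a parabolic counterpart of the factorization of \cite{BKK} into an expected exit time and a tail. Lemma \ref{lem.loc} follows the pattern of dead core estimates for obstacle problems. The choice of scale in Proposition \ref{prop.har} is modelled on the backward Harnack inequality of Fabes, Safonov and Yuan \cite{FSY}. The logarithmic test is Moser's \cite{Mo}, and the hole filling in Lemma \ref{lem.time} is Widman's \cite{Wi}. Monotone families of energy spaces were used to gain time regularity by Gianazza and Savar\'e \cite{GS}.

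\section{A Wiener test for accessible points}

\begin{thm}\label{thm.wi}
A point $Z\in\partial\OO$ is accessible if and only if \eqref{wiener} holds. In particular, $\Sigma$ depends only on $\OO$ and $s$.
\end{thm}

We first show that the integrated heat content is insensitive to the kernel.

\begin{lem}\label{lem.cont}
Let $\OO$ be elementary and $\tau\in\RR$. Put
\[
\Theta(\sigma)=\iint p(\tau+\sigma,x;\tau,y)\rd x\rd y,\qquad\omega(\sigma)=|\{e_{\Omega_{\tau+\sigma}}>\sigma\}| .
\]
Then $\int_0^\infty\Theta\asymp\int_0^\infty\omega$, with universal constants.
\end{lem}

\begin{proof}
Note that $e_D$ increases with $D$, and that $\int\omega\le\int e_{\Omega_\tau}<\infty$.

\step1{Lower bound.} Let $\delta=\kappa\sigma$ with $\kappa\ge1$. Put $D=\Omega_{\tau+2\delta}$ and $\phi=\min\{(e_D-\delta)_+/\delta,1\}$, so that $\|\phi\|_2^2\ge\omega(2\delta)$. Since $\delta\phi$ is a nondecreasing $1$-Lipschitz function of $e_D$, the equation of $e_D$ gives $[\phi]^2\le\delta^{-1}\int\phi\le\omega(\delta)/\delta$. By comparison and \eqref{content},
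\[
\Theta(\sigma)\ge\tfrac12\omega(2\kappa\sigma)-C\kappa^{-1}\omega(\kappa\sigma).
\]
Thus $\int\Theta\ge(\frac1{4\kappa}-\frac C{\kappa^2})\int\omega$, and we take $\kappa$ large.

\step2{Upper bound.} Let $D=\Omega_{\tau+\sigma}$, and let $P_{t,t'}$ be the propagator of the cylinder with base $D$. By comparison and Cauchy--Schwarz,
\[
\Theta(3\sigma)\le\|P_{\tau+2\sigma,\tau+\sigma}1\|_2\,\|P^*_{\tau+3\sigma,\tau+2\sigma}1\|_2 .
\]
After a shift or a reversal of time, each factor is $\|z(\sigma)\|_2$. Here $0\le z\le1$ solves the Dirichlet problem in $(0,\sigma)\times D$ for some kernel \eqref{K}. Picone's inequality gives the Hardy inequality $\int z^2/e_D\le[z]^2$. So $J(\theta)=\|z(\theta)\|_2^2$ satisfies, for every $\delta>0$ and a universal $c_0\le1$,
\[
J'\le-c_0[z]^2\le-\frac{c_0}\delta\big(J-|\{e_D>\delta\}|\big).
\]
Choose $\delta=c_0\theta/2\le\sigma$. Then $|\{e_D>\delta\}|\le\omega(\delta)$ and $(\theta^2J)'\le2\theta\,\omega(c_0\theta/2)$. Therefore
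\[
\Theta(3\sigma)\le2\sigma^{-2}\int_0^\sigma\theta\,\omega(c_0\theta/2)\rd\theta,
\]
and integration in $\sigma$ gives $\int\Theta\le C\int\omega$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.wi}.} We claim that
\begin{equation}\label{wT}
c\,\TT_r(Z)\le\int_{B_r(z)}w_r(\tau,y)\rd y\le C\,\TT_{3r}(Z).
\end{equation}
By monotone convergence we may assume that $\OO$ is elementary. Let $v_\rho$ be the function $G^*1$ of the set $\OO\cap(\RR\times B_\rho(z))$. By Lemma \ref{lem.cont}, $\int v_\rho(\tau,y)\rd y\asymp\TT_\rho(Z)$. The maximum principle gives $v_r\le Cr^{2s}$, so by comparison $v_r\le S_r[1+k_rv_r]\le Cw_r$. Conversely, Lemma \ref{lem.loc} with $m=0$ gives $w_r\le CS_r'1\le Cv_{3r}$ in $Q_r(Z)$. This proves \eqref{wT}.

Put $r_j=2^{-j}$, $a_j=A_{r_j}(Z)$ and $\theta_j=r_j^{-d}\int_{B_{r_j}(z)}w_{r_j}(\tau,y)\rd y$. Since $\TT_r$ is nondecreasing in $r$, \eqref{wT} shows that \eqref{wiener} is equivalent to $\sum\theta_j=\infty$. A dyadic decomposition and Theorem \ref{thm.bd}(b) give
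\[
a_j\asymp1+\sum_{i=0}^jr_i^{-d}\int_{B_{r_i}(z)}w(\tau,y)\rd y\asymp1+\sum_{i=0}^ja_i\theta_i .
\]
If $\sum\theta_i=\infty$, then $a_j\to\infty$ because $a_i\ge1$. If $\sum\theta_i<\infty$, choose $j_0$ with $C\sum_{i>j_0}\theta_i\le1/2$. As $a_j$ is nondecreasing, $a_j\le C_{j_0}+a_j/2$, and so $A(Z)<\infty$. \qed

\medskip
\noindent{\bf Examples.} (i) In a cylinder, suppose that $\Omega\cap B_r(z)$ contains a ball of radius $\kappa r$, for a fixed $\kappa>0$ and a sequence $r\to0$. Then $(\tau,z)$ is accessible for all $\tau$. This covers every lateral point of a Lipschitz cylinder.

(ii) In a cylinder, $\TT_r\le C|\Omega\cap B_r(z)|^{d/N}$, because $e_D\le C|D|^{2s/N}$. So the tip of an outward power cusp is inaccessible.

(iii) For the receding half-space $\OO=\{x_1>t\}$ we have $\TT_r\asymp r^N\min\{r,r^{2s}\}$. Hence $\Sigma=\partial\OO$ if $s\ge1/2$, and $\Sigma=\emptyset$ if $s<1/2$. In the second case a nonnegative solution is determined by its initial and exterior values alone.

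\section{Failure of the theory in expanding sets}

It is natural to ask whether nonnegative solutions are parametrized by measures on the Euclidean boundary in every open subset of space-time. They are not, because one point may carry two solutions.

\begin{thm}\label{thm.cex}
For all $N\ge1$ and $0<s<1$ there is an open set $\OO\subset(0,\infty)\times B_1$ with nondecreasing slices and $\overline\OO\cap\{t=0\}=\{(0,0)\}$, in which the FHE has two linearly independent nonnegative solutions with the following properties. They vanish outside $\OO$, and for every $\ep>0$ they are bounded variational solutions of the homogeneous Dirichlet problem in $\OO\cap\{t>\ep\}$.
\end{thm}

\begin{proof}
Let $k_0$ be large. For $k\ge k_0$, let $B^k$ be the ball of radius $\rho_k=e^{-k^2}$ centred at $x_k=(1/k,0,\dots,0)$. Put
\[
D_k=B^k\cup(-B^k),\quad U_k=\bigcup_{j\ge k}D_j,\quad\tau_k=\rho_k^{2s},\quad t_k=\sum_{j\ge k}\tau_j,\quad\OO=\bigcup_{k\ge k_0}(t_{k+1},\infty)\times D_k .
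\]
The slice for $t_{k+1}<t\le t_k$ is $U_k$. For fixed $k$, let $P_t$ be the Dirichlet semigroup of $U_k$, and let $P^0_t$ be the direct sum of the Dirichlet semigroups of its balls. Then
\[
P_t=P^0_t+\int_0^tP^0_{t-\theta}JP_\theta\rd\theta,
\]
where $J$ has the kernel $c_{N,s}|x-y|^{-d}$ of $(-\Delta)^s$, restricted to points in different balls. The ball $\pm B^j$ is at distance at least $cj^{-2}$ from all others. So $|Jf|\le C\sum_{j\ge k}j^{2d}\int_{D_j}|f|$, and $J$ has norm at most $e^{-k}$ on $L^\infty$. Also, $P_t^01\le e^{-ct/\tau_j}$ on $D_j$.

Let $\mathcal C_k(\theta)$ be the set of functions $f\ge0$ on $U_k$ such that, for some $a>0$,
\[
f\le M_0a,\qquad f\ge a\ \mbox{ in }\tfrac12B^k,\qquad f(-x)\le\theta f(x)+k^{-d}a\ \mbox{ in }B^k .
\]
Here $\frac12B^k$ is the concentric ball of half the radius, and $M_0=M_0(N,s)$ is chosen below.

\step1{One time interval.} We claim that, for $\theta\le1$, $P_{\tau_k}$ maps $\mathcal C_{k+1}(\theta)$ into $\mathcal C_k(\theta+Ck^{-d})$, with a new constant $a'\ge c\rho_{k+1}^da$.

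Let $f\in\mathcal C_{k+1}(\theta)$ and $m_\pm(t)=\int_{\pm B^{k+1}}P^0_tf$. In a ball $B$ with first eigenvalue $\lambda_B$, both $\int P^0_t\one_B$ and $\int P^0_t\one_{\frac12B}$ are comparable to $|B|e^{-\lambda_Bt}$. This follows from the $L^2$ bound and by testing with the first eigenfunction. Hence
\[
m_-\le(\theta+Ck^{-d})m_+,\qquad b:=k^{2d}\int_0^{\tau_k}m_+\rd t\ge c\,a\,k^{2d}\rho_{k+1}^d .
\]
Put $F(t)=JP^0_t(f\one_{D_{k+1}})$ and $\kappa=c_{N,s}|x_k-x_{k+1}|^{-d}\asymp k^{2d}$. Then $F\le Ck^{2d}m_+$ everywhere, and for $x\in B^k$,
\[
F(t,x)\ge(1-Ck^2\rho_k)\kappa\,m_+,\qquad F(t,-x)\le(1+Ck^2\rho_k)\kappa\,m_-+Ck^dm_+ .
\]
So $F(t,-x)\le(\theta+Ck^{-d})F(t,x)$ in $B^k$. The function $f_1=\int_0^{\tau_k}P^0_{\tau_k-t}F(t)\rd t$ inherits this inequality. Moreover $f_1\le C_1b$ everywhere, and $f_1\ge c_1b$ in $\frac12B^k$, because $P^0_t1\ge c$ there for $t\le\tau_k$. None of these constants depends on $M_0$.

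In the Duhamel series, the remainder $P_{\tau_k}f-f_1\ge0$ has three parts. The term of order zero is at most $M_0ae^{-c\tau_k/\tau_{k+1}}$. The first order term of $f\one_{U_{k+2}}$ is at most $CM_0a\sum_{j\ge k+2}j^{2d}\rho_j^d$. The higher order terms are at most $2e^{-k}$ times the supremum of the whole first order term over $t\le\tau_k$. Altogether the remainder is at most $CM_0e^{-k}b$. The claim follows with $a'=c_1b$ and $M_0=2C_1/c_1$, if $k_0$ is large.

\step2{Passage to the limit.} Since $d>1$, we may assume $C\sum_{k\ge k_0}k^{-d}\le1/4$ and $k_0^{-d}\le1/4$. Let $u_n$ be the Dirichlet solution in $\OO\cap\{t>t_n\}$ that starts from a multiple of $\one_{B^n}\in\mathcal C_n(0)$, normalized by $\|u_n(t_{k_0})\|_\infty=1$. By Step 1, $u_n(t_k)\in\mathcal C_k(1/4)$ and $\|u_n(t_k)\|_\infty\le C_k$ for $k_0\le k\le n$.

Taking weak-$*$ limits at the times $t_k$ along a diagonal subsequence, we obtain a solution $u\ge0$ with the stated properties. It satisfies
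\[
u(t_{k_0},x)\ge1/M_0,\qquad u(t_{k_0},-x)\le\tfrac12u(t_{k_0},x)\qquad\mbox{in }\tfrac12B^{k_0}.
\]
Thus $u$ is not even in $x$. Being nonnegative, $u(t,x)$ and $u(t,-x)$ are linearly independent.
\end{proof}

\section{Final comments}

\noindent$\bullet$ {\bf Minimal solutions.} By Theorem \ref{thm.un}, the extreme rays of the cone of nonnegative solutions vanishing outside $\OO$ are spanned by $p(\cdot\,;0,y)$ with $y\in\Omega_0$, and by $H(\cdot\,;Z)$ with $Z\in\Sigma\cap\{0\le t<T\}$. By Theorem \ref{thm.wi}, this index set is the same for all kernels \eqref{K}.

\medskip
\noindent$\bullet$ {\bf What is not covered.} We have not studied traces of sign-changing solutions, nonsymmetric kernels, or kernels without the lower bound in \eqref{K}. The constants are not claimed to be uniform as $s\to1$.

\noindent{\bf Keywords.} Nonlocal heat equation, measurable kernels, Widder theory, parabolic Martin kernel, boundary Harnack inequality, Wiener test.

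\medskip
\noindent{\sc Mathematics Subject Classification.} 35R11, 35A02, 35C15, 31C35.

\end{document}
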